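\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Jac}{\mathrm{Jac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Manin--Drinfeld theorem for boundary cycles]{The Manin--Drinfeld theorem for boundary cycles on Shimura varieties}
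\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a connected Shimura variety attached to a $\Q$-simple group. We show that the classes of all cycles supported on its Baily--Borel boundary are Hecke invariant in the rational Chow group, and that the space they span is independent of the level. This extends the theorem of Manin and Drinfeld on modular curves and a theorem of Ma on fundamental classes of cusps. It implies that the entire boundary is a constant cycle subvariety for orthogonal modular varieties of dimension at least three, and for Siegel modular varieties of genus at most six.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected, simply connected, almost $\Q$-simple algebraic group which is isotropic over $\Q$, and whose symmetric space $\mathcal D$ is Hermitian. We call $\Gamma\subset G(\Q)$ a \emph{congruence subgroup} if it contains $G(\Q)\cap K$ with finite index, for some compact open $K\subset G(\A_f)$. Such a group determines a quasi-projective variety and its Baily--Borel compactification
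\[
X_\Gamma=\Gamma\backslash\mathcal D\subset X_\Gamma^* .
\]
The boundary $\partial X_\Gamma^*$ is stratified by smaller arithmetic quotients, and the closures of the strata are the \emph{cusps}. All varieties are complex, and all Chow groups have rational coefficients.

Our subject is the space of \emph{boundary classes}
\[
B_d(\Gamma)=\mathrm{Image}\big(\CH_d(\partial X_\Gamma^*)\to \CH_d(X_\Gamma^*)\big).
\]
For $G=\SL_2$, the theorem of Manin and Drinfeld \cite{Manin,Drinfeld} says that $B_0(\Gamma)$ has dimension one. Thus the boundary grows with the level, while its contribution to the Chow group does not. The goal of this paper is to prove the same statement for every $G$ and every $d$. In higher dimension the boundary has large Chow groups of its own: as soon as it has a stratum of positive dimension, $\CH_0(\partial X^*_\Gamma)$ is typically infinite dimensional.

\subsection{Boundary classes}

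The higher dimensional problem was taken up by Ma \cite{Ma20}, who treated the fundamental classes of the cusps in three classical families.

\begin{bigtheorem}[Ma]\label{big:Ma}
Let $X$ be a Siegel modular variety, an orthogonal modular variety of signature $(m,2)$ with $m\ge3$, or a unitary modular variety over an imaginary quadratic field, of congruence level. Any two cusps of $X^*$ of the same dimension have proportional classes in the Chow group.
\end{bigtheorem}

This concerns finitely many classes at each level. It does not compare two cycles lying inside cusps, or even two points on the same cusp.

An element $\gamma\in G(\Q)$ determines a Hecke correspondence
\[
X_\Gamma^*\xleftarrow{\ p_1\ }X^*_{\Gamma\cap\gamma^{-1}\Gamma\gamma}\xrightarrow{\ p_2\ }X_\Gamma^* ,
\]
where $p_1$ is induced by the identity of $\mathcal D$, and $p_2$ by $\gamma$. Our main result is proved in \S\ref{ss:main}.

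\begin{bigtheorem}\label{big:main}
Let $\Gamma\subset G(\Q)$ be a congruence subgroup, and let $d\ge0$.
\begin{enumerate}
\item For every $\gamma\in G(\Q)$, the maps $p_{1*}$ and $p_{2*}$ agree on $B_d(\Gamma\cap\gamma^{-1}\Gamma\gamma)$.
\item For every congruence subgroup $\Gamma'\subset\Gamma$, pushforward is an isomorphism
\[
B_d(\Gamma')\cong B_d(\Gamma).
\]
\end{enumerate}
\end{bigtheorem}

The proof shows in particular that any two boundary points in the same Hecke orbit are rationally equivalent. Applied to fundamental classes, it extends Theorem \ref{big:Ma} to all groups, including those defined over totally real fields, the quaternionic groups, and the exceptional ones.

\begin{bigcorollary}\label{big:cusps}
Any two cusps of $X_\Gamma^*$ of the same dimension have proportional classes in the Chow group.
\end{bigcorollary}

\subsection{Constant cycle subvarieties}

Following Huybrechts \cite{Huybrechts}, we say that a closed subset of a projective variety is \emph{constant cycle} if all its points have the same class in $\CH_0$ of the ambient variety. In the next result, proved in \S\ref{ss:constant}, the condition $\dim\partial X^*_\Gamma\le1$ holds for the spin group of every rational quadratic space of signature $(m,2)$ with $m\ge3$.

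\begin{bigtheorem}\label{big:constant}
Let $\Gamma\subset G(\Q)$ be a congruence subgroup.
\begin{enumerate}
\item If $\dim\partial X_\Gamma^*\le1$, or if $G=\Sp_{2n}$ with $n\le6$, then $\partial X_\Gamma^*$ is constant cycle in $X^*_\Gamma$.
\item If $\dim\partial X_\Gamma^*\le1$, or if $G=\Sp_{2n}$ with $n\le3$, then $\dim B_d(\Gamma)\le1$ for all $d$. In particular, a cycle supported on the boundary is zero in $\CH_d(X_\Gamma^*)$ if it is homologically trivial on $X^*_\Gamma$.
\end{enumerate}
\end{bigtheorem}

Both this theorem and Corollary \ref{big:cusps} pass to finite quotients of $X^*_\Gamma$. They therefore apply to congruence subgroups of the full orthogonal group, and so to the moduli spaces of polarized K3 surfaces.

There is also a statement on smooth varieties. Suppose $\Gamma$ is neat, and let $\overline X_\Gamma$ be a smooth projective toroidal compactification. Its fiber over a point of $\partial X_\Gamma^*$ is covered by toric bundles over an abelian variety, and we call a point of the fiber \emph{torsion} if it lies over a torsion point (Definition \ref{def:torsion}). The following is proved in \S\ref{ss:torsion} and \S\ref{ss:constant}.

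\begin{bigtheorem}\label{big:toroidal}
Two torsion points of $\overline X_\Gamma$ lying over the same Hecke orbit in $\partial X_\Gamma^*$ have the same class in $\CH_0(\overline X_\Gamma)$. Under the hypotheses of Theorem \ref{big:constant}(1), all torsion points over the boundary strata of maximal dimension have the same class.
\end{bigtheorem}

For example, a boundary divisor of the Siegel modular variety $\overline{\mathcal A}_n(N)$ of level $N\ge3$ is birational to the universal abelian variety over $\mathcal A_{n-1}(N)$. If $2\le n\le6$, the closure of its zero section is constant cycle in $\overline{\mathcal A}_n(N)$, although this subvariety is of general type for large $N$.

Points over zero-dimensional cusps were studied by Ma \cite{Ma21}, who obtained rational equivalences for most classical families, even with integral coefficients, and who treated a dense set of boundary points on Picard modular varieties. The new content of Theorem \ref{big:toroidal} concerns the cusps of positive dimension.

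Our last result, proved in \S\ref{s:stable}, applies to Siegel modular varieties of large genus. Recall that the points of the Satake compactification $\mathcal A_n^*$ are the principally polarized abelian varieties of dimension at most $n$. We say that an abelian variety $A$ is a \emph{virtual Jacobian} if $A^r\times J$ is isogenous to $J'$ for some $r\ge1$ and some products of Jacobians $J$ and $J'$. The Prym variety of any finite cover of curves is an example.

\begin{bigtheorem}\label{big:stable}
Let $A$ be a principally polarized abelian variety which is a virtual Jacobian, or which has dimension at most $6$. There is an $n_0$ such that, for all $n\ge n_0$ and all congruence subgroups $\Gamma\subset\Sp_{2n}(\Z)$, every point of $X_\Gamma^*$ above $A\in\mathcal A_n^*$ is rationally equivalent to every zero-dimensional cusp.
\end{bigtheorem}

We do not know whether the whole Satake boundary is constant cycle in genus $n\ge7$. Nor do we prove, for general $G$, that a homologically trivial boundary class vanishes. Theorem \ref{big:main} shows that the answers to both questions are independent of the level.

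\subsection{Outline of the paper}

In \S\ref{s:boundary} we attach to a rational boundary component $F$ a copy of $\SL_2$ in $G$ which commutes with the Hermitian group of $F$. We then show that this $\SL_2(\Q)$, together with the unipotent radical of the normalizer of $F$, generates a dense subgroup of $G(\A_f)$.

Theorem \ref{big:main} is proved in \S\ref{s:hecke}. Each $g\in G(\Q)$ gives a map $\iota_g$ from a compactified quotient of $F$ onto a cusp of $X^*_\Gamma$. We multiply the source by an auxiliary modular curve, and extend $\iota_g$ to the product. The Manin--Drinfeld theorem on the auxiliary curve then shows that $\iota_{g*}$ is unchanged when $g$ is multiplied on the right by $\SL_2(\Q)$. It is trivially unchanged by the unipotent radical, so by density it does not depend on $g$ at all.

The use of products with a modular curve is due to Ma \cite{Ma20}, who links two cusps by a chain of modular subvarieties constructed case by case. The density argument replaces these chains, and it yields an equality of maps on Chow groups where the chains yield a proportionality of fundamental classes.

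In \S\ref{s:toroidal} we repeat the argument for zero-cycles on a toroidal compactification, and determine when Hecke invariance forces a class to be constant. Finally, in \S\ref{s:stable} we let the genus grow. A relation is first proved after multiplying by an auxiliary abelian variety, which is then cancelled. Enlarging a Shimura variety and cancelling the auxiliary factor is a form of the embedding trick used for special cycles in \cite{YZZ} and \cite{HM}.

\section{Boundary components}\label{s:boundary}

This section collects the group theory that we need. Our references for the structure of the boundary are \cite[\S 3]{BB} and \cite[Chapter III, \S\S 3--4]{AMRT}.

\subsection{A rational $\SL_2$}\label{ss:sl2}

Let $\mathcal D^*$ be the union of $\mathcal D$ and its rational boundary components, with the Satake topology, and let
\[
\pi:\mathcal D^*\to X_\Gamma^*=\Gamma\backslash\mathcal D^*
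\]
be the quotient map. A \emph{Hecke orbit} in $X_\Gamma^*$ is the image of a $G(\Q)$-orbit. As $G$ is almost $\Q$-simple, the $G(\Q)$-orbits of proper rational boundary components have representatives $F_1,\dots,F_r$ with each $F_{i+1}$ a proper boundary component of $F_i$. In particular, rational boundary components of equal dimension are conjugate under $G(\Q)$, and $\partial X^*_\Gamma$ is the union of the cusps of maximal dimension.

Fix a proper rational boundary component $F$. Its normalizer is a maximal $\Q$-parabolic subgroup $P\subset G$. Let $N$ be the unipotent radical of $P$, and let $U$ be the center of $N$. The group $N(\R)$ acts trivially on $F$.

A base point $o\in\mathcal D$ determines the following data.
\begin{enumerate}
\item A Levi subgroup $L\subset P_\R$, stable under the Cartan involution at $o$, and a connected semisimple normal subgroup $G_h\subset L(\R)$ with symmetric space $F$.
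\item A homomorphism $\rho:\SL_{2,\R}\to G_\R$ commuting with $G_h$. The cocharacter
$w(t)=\rho(\mathrm{diag}(t,t^{-1}))$
has centralizer $L$. It acts on $\Lie(U)$ by $t^2$, and on $\Lie(N)/\Lie(U)$ by $t$.
\item A vector $e=d\rho\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\Lie(U)_\R$, whose orbit under $L(\R)^0$ is the open self-adjoint cone $C$ attached to $F$.
\item A holomorphic map $\varphi:F\times\HH\to\mathcal D$, where $\HH$ is the upper half plane, which is equivariant for $G_h\times\SL_2(\R)$, contains $o$ in its image, and satisfies
\begin{equation}\label{limit}
\lim_{y\to\infty}\varphi(x,iy)=x\quad\text{in }\mathcal D^*\text{ for all }x\in F.
\end{equation}
\end{enumerate}
Translating $o$ by an element of $P(\R)^0$ conjugates all of these by that element.

If $L$ is defined over $\Q$, the smallest $\Q$-subgroup $H\subset L$ with $G_h\subset H(\R)$ is semisimple and normal, and $H(\R)$ is the almost direct product of $G_h$ with a compact group. It is trivial if $F$ is a point.

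\begin{proposition}\label{prop:rational}
The point $o$ can be chosen so that $L$ and $\rho$ are defined over $\Q$. In this case $H$ commutes with $\rho$, and $\varphi$ is equivariant for $H(\R)\times\SL_2(\R)$.
\end{proposition}

\begin{proof}
Any two Levi subgroups of $P_\R$ are conjugate under $N(\R)$, so we may assume that $L$ is defined over $\Q$. The eigenspaces of $w$ in $\Lie(P)$ are then $\Lie(L)$, $\Lie(U)$, and the unique $L$-stable complement to $\Lie(U)$ in $\Lie(N)$. These are defined over $\Q$, as are the dual subspaces in the opposite nilradical. Hence $w$ is defined over $\Q$.

Translating $o$ by $L(\R)^0$ does not change $L$ or $w$, and moves $e$ through the open set $C$. We may therefore assume that $e$ is rational. An $\mathfrak{sl}_2$-triple is determined by its semisimple element and one of its nilpotent elements, so $\rho$ is now defined over $\Q$.

The centralizer of $\rho$ is a $\Q$-subgroup containing $G_h$, and so contains $H$. The compact factor of $H(\R)$ is normal in $L(\R)^0$, and therefore fixes $o$. As it commutes with $G_h$ and with $\rho$, it fixes the image of $\varphi$ pointwise. It also acts trivially on $F$, which proves the last claim.
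\end{proof}

For the rest of the paper $o$ is chosen as in Proposition \ref{prop:rational}. For any $g\in G(\Q)$, conjugation by $g$ produces data of the same kind for the boundary component $gF$.

\subsection{A dense subgroup}

\begin{proposition}\label{prop:dense}
Let $E\subset G(\Q)$ be the subgroup generated by $N(\Q)$ and $\rho(\SL_2(\Q))$. For every congruence subgroup $\Gamma$ we have $G(\Q)=\Gamma E$.
\end{proposition}

\begin{proof}
Conjugation by $\rho\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ inverts $w$, and so carries $N$ to the unipotent radical $N^-$ of a parabolic opposite to $P$. Thus $E$ contains $N(\Q)$ and $N^-(\Q)$. By strong approximation for unipotent groups, the closure $\overline E\subset G(\A_f)$ contains $N(\Q_p)$ and $N^-(\Q_p)$ for every prime $p$.

As $G$ is almost $\Q$-simple, $P$ contains no almost simple factor of $G_{\Q_p}$. In particular, all of these factors are isotropic. By \cite[Proposition 6.2]{BT}, the groups $N(\Q_p)$ and $N^-(\Q_p)$ generate the same subgroup of $G(\Q_p)$ as do the unipotent radicals of all the parabolic subgroups. As $G$ is simply connected, this subgroup is all of $G(\Q_p)$, by Platonov's solution of the Kneser--Tits problem over local fields \cite[Theorem 7.6]{PR}. Hence $\overline E$ contains every $G(\Q_p)$, and so $\overline E=G(\A_f)$.

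Choose a compact open $K$ with $G(\Q)\cap K\subset\Gamma$. Given $g\in G(\Q)$, density provides a $k\in K$ with $kg\in E$. Then $k\in G(\Q)\cap K$, and so $g\in\Gamma E$.
\end{proof}

\begin{corollary}\label{cor:dense}
A function on $G(\Q)$ is constant if it is invariant under left multiplication by a congruence subgroup, and under right multiplication by $N(\Q)$ and $\rho(\SL_2(\Q))$.\qed
\end{corollary}

\begin{remark}
This is where the simplicity of $G$ is essential. Theorem \ref{big:main} is false for a product of two modular curves of positive genus, as one sees by projecting a boundary component onto its nonconstant factor.
\end{remark}

\section{Hecke invariance of boundary classes}\label{s:hecke}

We keep the notation of \S\ref{s:boundary}, and fix a congruence subgroup $\Gamma$. We will often use the fact that pushforward along a proper surjective morphism is surjective on rational Chow groups.

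\subsection{The auxiliary modular curve}\label{ss:aux}

For an arithmetic subgroup $\Lambda\subset H(\Q)$, set $S_\Lambda=\Lambda\backslash F$, and let $S_\Lambda^*$ be its Baily--Borel compactification. We say that $\Lambda$ is \emph{adapted to} $g\in G(\Q)$ if $g\Lambda g^{-1}\subset\Gamma$. Any finite set of elements of $G(\Q)$ admits a common adapted subgroup.

Suppose that $\Lambda$ is adapted to $g$. As $g^{-1}\Gamma g$ is a congruence subgroup and $\rho$ is defined over $\Q$, there is a principal congruence subgroup $\Delta\subset\SL_2(\Z)$ with $g\rho(\Delta)g^{-1}\subset\Gamma$. Let $Y=\Delta\backslash\HH$, and let $Y^*$ be the complete modular curve. By Proposition \ref{prop:rational} there is a holomorphic map
\[
S_\Lambda\times Y\to X_\Gamma,\qquad(x,\tau)\mapsto\pi(g\varphi(x,\tau)).
\]
A holomorphic map between arithmetic quotients which lifts to the symmetric domains extends to the Baily--Borel compactifications \cite{KK}. We therefore obtain a morphism of projective varieties
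\begin{equation}\label{product map}
f_g:S_\Lambda^*\times Y^*\to X_\Gamma^* .
\end{equation}
Define $\iota_g:S_\Lambda^*\to X_\Gamma^*$ to be the restriction of $f_g$ to the cusp $\infty\in Y^*$.

\begin{lemma}\label{lem:cusp values}
For $x\in F$ we have $\iota_g(x)=\pi(gx)$. For every $s\in\SL_2(\Q)$, the restriction of $f_g$ to the cusp $s\infty$ is $\iota_{g\rho(s)}$.
\end{lemma}

\begin{proof}
The group $\Lambda$ is adapted to $g\rho(s)$, because it commutes with $\rho(s)$. For $x\in F$, continuity and \eqref{limit} give
\[
f_g(x,s\infty)=\lim_{y\to\infty}\pi\big(g\rho(s)\varphi(x,iy)\big)=\pi(g\rho(s)x).
\]
Taking $s=1$ proves the first claim. The second follows, as the two morphisms in question agree on the dense subset $S_\Lambda$.
\end{proof}

In particular, $\iota_g$ does not depend on $\Delta$, is compatible with shrinking $\Lambda$, and has as its image the cusp determined by $gF$.

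\begin{theorem}\label{thm:independence}
Suppose that $\Lambda$ is adapted to both $g$ and $g'$. Then, for every $d$,
\[
\iota_{g*}=\iota_{g'*}:\CH_d(S_\Lambda^*)\to\CH_d(X_\Gamma^*).
\]
\end{theorem}

\begin{proof}
Write $g\sim g'$ if the stated equality holds. This condition is independent of the choice of a common adapted subgroup, since
$\CH_d(S^*_{\Lambda'})\to\CH_d(S^*_\Lambda)$
is surjective whenever $\Lambda'\subset\Lambda$. It is therefore an equivalence relation on $G(\Q)$.

If $\gamma\in\Gamma$ and $u\in N(\Q)$, then $\pi(\gamma gux)=\pi(gx)$ for all $x\in F$. By Lemma \ref{lem:cusp values} we have $\iota_{\gamma gu}=\iota_g$, and so $\gamma gu\sim g$.

Now let $s\in\SL_2(\Q)$. The Manin--Drinfeld theorem says that $[\infty]=[s\infty]$ in $\CH_0(Y^*)$. Hence, for any $z\in\CH_d(S_\Lambda^*)$,
\[
z\times[\infty]=z\times[s\infty]\in\CH_d(S_\Lambda^*\times Y^*).
\]
Pushing forward along \eqref{product map} and using Lemma \ref{lem:cusp values} gives $\iota_{g*}z=\iota_{g\rho(s)*}z$. Thus $g\sim g\rho(s)$.

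By Corollary \ref{cor:dense}, the function sending $g$ to its equivalence class is constant.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{big:main}]
Set $\Gamma_\gamma=\Gamma\cap\gamma^{-1}\Gamma\gamma$. Every irreducible subvariety of $\partial X^*_{\Gamma_\gamma}$ lies in a cusp. Hence $B_d(\Gamma_\gamma)$ is spanned by classes $\iota'_{g*}z$, where $\iota'_g:S_\Lambda^*\to X^*_{\Gamma_\gamma}$ is the map of \S\ref{ss:aux} at level $\Gamma_\gamma$, and $F$, $g$, and $\Lambda$ vary. By Lemma \ref{lem:cusp values},
\[
p_1\circ\iota'_g=\iota_g\qquad\text{and}\qquad p_2\circ\iota'_g=\iota_{\gamma g}.
\]
Claim (1) now follows from Theorem \ref{thm:independence}.

The map in (2) is surjective, because $\partial X^*_{\Gamma'}\to\partial X^*_\Gamma$ is. For injectivity, suppose first that $\Gamma'$ is normal in $\Gamma$. Claim (1), applied to $\Gamma'$ and to the elements of $\Gamma$, shows that $\Gamma/\Gamma'$ acts trivially on $B_d(\Gamma')$. The variety $X_\Gamma^*$ is the quotient of $X^*_{\Gamma'}$ by this finite group, so pushforward is injective on invariant classes \cite[Example 1.7.6]{Fulton}.

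In general, let $\Gamma''\subset\Gamma'$ be a congruence subgroup normal in $\Gamma$. Then $B_d(\Gamma'')$ maps isomorphically to both $B_d(\Gamma')$ and $B_d(\Gamma)$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{big:cusps}]
Two cusps of the same dimension are determined by boundary components $gF$ and $g'F$ for a single $F$. Their classes are positive multiples of $\iota_{g*}[S_\Lambda^*]$ and $\iota_{g'*}[S_\Lambda^*]$, which are equal by Theorem \ref{thm:independence}.
\end{proof}

\begin{remark}
The classical theorem is equivalent to the existence of modular units with prescribed divisor, and Theorem \ref{big:main} has a similar reformulation. Let $\Gamma'\subset\Gamma$, and consider the localization sequence \cite{Bloch94}
\[
\CH_d(X_{\Gamma'},1)\to\CH_d(\partial X^*_{\Gamma'})\to\CH_d(X^*_{\Gamma'}).
\]
It shows that any cycle on $\partial X^*_{\Gamma'}$ whose pushforward vanishes in $\CH_d(X_\Gamma^*)$ is the residue of a higher Chow cycle on $X_{\Gamma'}$. For relations between cusps, such higher Chow cycles were constructed in \cite{Ma20}.
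\end{remark}

\section{Zero-cycles on toroidal compactifications}\label{s:toroidal}

Until the proof of Theorem \ref{big:constant}, we assume that $\Gamma$ is neat. Fix a smooth projective toroidal compactification $\overline X$ of $X_\Gamma$, and let $\nu:\overline X\to X_\Gamma^*$ be the natural morphism.

\subsection{Torsion points of the boundary}\label{ss:torsion}

We recall from \cite[Chapter III, \S\S 4--6]{AMRT} the description of the fiber of $\nu$ over $\pi(x)$, for a point $x\in F$.

The open subset $U(\C)\mathcal D$ of the compact dual is a principal $U(\C)$-bundle, whose base is fibered over $F$. Let $\mathcal D_x$ be the fiber of that base over $x$. It is a complex affine space on which $N(\R)/U(\R)$ acts simply transitively. After the choice of an origin,
\[
A_x=(\Gamma\cap N)\backslash\mathcal D_x
\]
is an abelian variety. Over it, $(\Gamma\cap N)\backslash U(\C)\mathcal D$ is a principal bundle under the torus $(\Gamma\cap U)\backslash U(\C)$.

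Call a cone $\sigma$ of the polyhedral decomposition attached to $F$ \emph{interior} if its relative interior lies in $C$. The closure of the torus orbit indexed by such a cone is a smooth complete toric variety. Let $Z_\sigma\to A_x$ be the associated bundle with this fiber. There are holomorphic maps
\[
j_\sigma:Z_\sigma\to\overline X
\]
whose images cover $\nu^{-1}(\pi(x))$. If $\sigma$ is a face of $\sigma'$, then $Z_{\sigma'}\subset Z_\sigma$, and $j_{\sigma'}$ is the restriction of $j_\sigma$.

Equivariance of $\varphi$ and analytic continuation give
\begin{equation}\label{one parameter}
\varphi(x,\tau)=\exp\big((\tau-i)e\big)\cdot\varphi(x,i).
\end{equation}
Hence the curve $\tau\mapsto\varphi(x,\tau)$ has a single image $o_x\in\mathcal D_x$, which we take as the origin. It is the unique fixed point of $w(\R_{>0})$. As the rational Levi subgroups of $P$ are conjugate under $N(\Q)$, the set $N(\Q)o_x$ does not depend on our choices. Its image in $A_x$ is the torsion subgroup.

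\begin{definition}\label{def:torsion}
A \emph{torsion point over $x$} is a point $j_\sigma(z)\in\overline X$, where $\sigma$ is an interior cone and $z\in Z_\sigma$ lies over a torsion point of $A_x$.
\end{definition}

The basic example is
\begin{equation}\label{torsion limit}
\lim_{y\to\infty}\pi(\varphi(x,iy))\in\overline X .
\end{equation}
Indeed, by \eqref{one parameter} this is the limit along a one parameter subgroup of the torus, in the fiber over $o_x$. It exists, and lies in the orbit indexed by the cone having $e$ in its relative interior.

\begin{lemma}\label{lem:torsion}
All torsion points over $x$ have the same class $\kappa(x)\in\CH_0(\overline X)$.
\end{lemma}

\begin{proof}
By GAGA the torus bundle over $A_x$ is algebraic and Zariski locally trivial. Thus $Z_\sigma$ is a smooth complete variety, birational over $A_x$ to the product of $A_x$ with a projective space, and $j_\sigma$ is algebraic. The birational invariance of $\CH_0$ \cite[Example 16.1.11]{Fulton} shows that the projection induces
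\[
\CH_0(Z_\sigma)\cong\CH_0(A_x).
\]

Zero-cycles of degree zero on an abelian variety are nilpotent for the Pontryagin product \cite{Bloch76}. The class of a torsion point is therefore a unipotent element of finite order in the $\Q$-algebra $\CH_0(A_x)$, and so equals the class of the origin. This proves that all torsion points coming from one $\sigma$ have the same class.

If $\sigma$ is a face of $\sigma'$, the two resulting classes agree because $Z_{\sigma'}\subset Z_\sigma$. As $C$ is connected and the decomposition is locally finite on $C$, any two interior cones are linked by a chain of such face relations.
\end{proof}

Letting $F$ vary, we obtain a $\Gamma$-invariant function
\[
\kappa:\mathcal D^*\smallsetminus\mathcal D\to\CH_0(\overline X)
\]
which satisfies $\nu_*\kappa(x)=[\pi(x)]$. The next proposition is the first claim of Theorem \ref{big:toroidal}.

\begin{proposition}\label{prop:kappa}
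The function $\kappa$ is constant on $G(\Q)$-orbits.
\end{proposition}

\begin{proof}
Fix $x\in F$, and consider the function $g\mapsto\kappa(gx)$ on $G(\Q)$. It is left invariant under $\Gamma$ and right invariant under $N(\Q)$.

For a fixed $g$, the morphism $f_g(x,\cdot):Y\to X_\Gamma$ extends to a morphism $Y^*\to\overline X$. This extension sends the cusp $s\infty$ to
\[
\lim_{y\to\infty}\pi\big(g\rho(s)\varphi(x,iy)\big).
\]
That limit is \eqref{torsion limit} for the data conjugated by $g\rho(s)$, so it is a torsion point over $g\rho(s)x$. The Manin--Drinfeld theorem for $Y^*$ now gives $\kappa(g\rho(s)x)=\kappa(gx)$, and Corollary \ref{cor:dense} completes the proof.
\end{proof}

\subsection{From Hecke invariance to constancy}\label{ss:constant}

Recall that $\CH_0$ of a smooth projective variety is generated by the points of any dense open subset. By resolution of singularities, it follows that if all points of a dense open subset of an irreducible closed subvariety have the same class in the ambient variety, then that subvariety is constant cycle.

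\begin{proposition}\label{prop:constant}
Suppose either that $\dim F\le1$, or that $\Lambda_0\backslash F$ is unirational for some arithmetic subgroup $\Lambda_0\subset H(\Q)$. Then $\kappa$ is constant on $G(\Q)F$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:kappa} it suffices to show that $\kappa$ is constant on $F$, and we may assume $\dim F>0$. Choose a neat $\Lambda$ adapted to $g=1$, contained in $\Lambda_0$ in the unirational case.

We first realize $\kappa$ by an algebraic correspondence. Choose a divisor $\sum a_iy_i$ on $Y^*$ which is supported on $Y$ and is linearly equivalent to $\infty$. Pushing this equivalence forward as in the previous proof shows that
\[
\kappa(x)=\sum_ia_i\,[f_1(x,y_i)]\qquad\text{for all }x\in F.
\]
Choose a smooth projective $S$, with a birational morphism to $S_\Lambda^*$, on which each $f_1(\cdot,y_i)$ induces a morphism $\phi_i:S\to\overline X$. Set
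\[
\Phi=\sum_ia_i\phi_{i*}:\CH_0(S)\to\CH_0(\overline X).
\]
If $s\in S$ lies over the image of $x\in F$ in $S_\Lambda$, then $\Phi[s]=\kappa(x)$. It therefore suffices to prove that $\Phi$ kills all zero-cycles of degree zero.

Suppose first that $\Lambda_0\backslash F$ is unirational, and let $S_0$ be a smooth projective model of it. Then $\CH_0(S_0)=\Q$. After blowing up $S$, we may assume that the projection induces a morphism $p:S\to S_0$. Over a sufficiently small dense open subset of $S_0$ this map is finite \'etale, and each fiber comes from a single $\Lambda_0$-orbit in $F$. Proposition \ref{prop:kappa} shows that $\Phi$ is constant on such a fiber. Hence
\[
\deg(p)\cdot\Phi[s]=\Phi\big(p^*p_*[s]\big)
\]
for all $s$ in a dense open subset of $S$. The right hand side is independent of $s$, which proves the claim.

Now suppose that $\dim F=1$, so that $S=S_\Lambda^*$ is a curve. Each $h\in H(\Q)$ defines a Hecke correspondence $q_1,q_2:S_h\to S$ between smooth complete curves. Proposition \ref{prop:kappa} gives
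\[
\Phi\circ q_{1*}=\Phi\circ q_{2*}
\]
on the points of $S_h$ other than the cusps, and hence on all of $\CH_0(S_h)$. Thus $\Phi$ kills the abelian subvariety $J_h\subset\Jac(S)$ which is the image of $q_{1*}-q_{2*}$.

If the $J_h$ did not generate $\Jac(S)$, there would be a nonzero holomorphic one-form $\eta$ on $S$ with $q_1^*\eta=q_2^*\eta$ for every $h$. Its pullback to $F\cong\HH$ would be invariant under $H(\Q)$, and hence under its closure $H(\R)$. This is impossible, as $H(\R)$ acts on $F$ through all of $\mathrm{PSL}_2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{big:constant} and \ref{big:toroidal}]
Let $F$ be a proper rational boundary component of maximal dimension. If $G=\Sp_{2n}$, then $H=\Sp_{2n-2}$, and one of the arithmetic quotients of $F$ is $\mathcal A_{n-1}$. This is unirational for $n\le6$: the statement is classical in genus at most three, and is due to Clemens \cite{Clemens} and Donagi \cite{Donagi} in genus four and five. Thus Proposition \ref{prop:constant} applies under either hypothesis of Theorem \ref{big:constant}(1). This completes the proof of Theorem \ref{big:toroidal}.

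Applying $\nu_*$ shows that all points of the boundary strata of maximal dimension have the same class in $\CH_0(X_\Gamma^*)$. The same is then true of their closures, which cover $\partial X_\Gamma^*$. This proves Theorem \ref{big:constant}(1) for neat $\Gamma$. The general case follows by pushing forward from a neat congruence subgroup.

If $\dim\partial X_\Gamma^*\le1$, then $\dim B_0(\Gamma)=1$ by what we have just proved, and $\dim B_1(\Gamma)\le1$ by Corollary \ref{big:cusps}. If $G=\Sp_{2n}$ with $n\le3$, Theorem \ref{big:main}(2) identifies $B_d(\Gamma)$ with $B_d(\Sp_{2n}(\Z))$, which is a quotient of $\CH_d(\mathcal A_{n-1}^*)$. The variety $\mathcal A^*_{n-1}$ is a point, a projective line, or a weighted projective space \cite{Igusa}, so this group has dimension at most one.

In all these cases a nonzero $B_d(\Gamma)$ is spanned by the class of a subvariety. Such a class has positive degree with respect to an ample line bundle, and so is not homologically trivial.
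\end{proof}

\section{Siegel modular varieties of large genus}\label{s:stable}

In this section we prove Theorem \ref{big:stable}. By Theorem \ref{big:main}(2), it is enough to work at level one.

\subsection{A ring of zero-cycles}

The boundary inclusions $\mathcal A_n^*\subset\mathcal A_{n+1}^*$ allow us to form
\[
R=\varinjlim_n\CH_0(\mathcal A_n^*).
\]
The morphisms $\mathcal A_n^*\times\mathcal A_m^*\to\mathcal A_{n+m}^*$, which send $(A,A')$ to $A\times A'$, make $R$ a commutative $\Q$-algebra. A principally polarized abelian variety $A$ defines an element $\langle A\rangle\in R$. The unit of $R$ is the class $\langle0\rangle$ of the zero-dimensional cusp, and
\[
\langle A\times A'\rangle=\langle A\rangle\cdot\langle A'\rangle .
\]

\begin{lemma}\label{lem:roots}
If $\langle A\rangle^r=\langle A'\rangle^r$ for some $r\ge1$, then $\langle A\rangle=\langle A'\rangle$.
\end{lemma}

\begin{proof}
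The points $A$ and $0$ lie on an irreducible curve in some $\mathcal A_n^*$. Hence $\langle A\rangle-1$ is the image of a zero-cycle of degree zero on a smooth projective curve. Some power of such a cycle under the external product vanishes \cite{Voevodsky}, and so $\langle A\rangle-1$ is nilpotent. The same holds for $A'$. Now use the fact that the unipotent elements of a commutative $\Q$-algebra form a torsion free group.
\end{proof}

\begin{lemma}\label{lem:jacobian}
For every smooth projective curve $\mathcal C$ we have $\langle\Jac(\mathcal C)\rangle=1$.
\end{lemma}

\begin{proof}
Choose a nodal plane model $\mathcal C_0$ of $\mathcal C$, of degree $b\ge4$, and let $\mathcal C_1$ be a union of $b$ general lines. Both are stable curves of genus $n=(b-1)(b-2)/2$. The Torelli map extends to a morphism
$\overline{\mathcal M}_n\to\mathcal A_n^*$,
which sends a stable curve to the Jacobian of its normalization \cite{Namikawa}. The pencil spanned by $\mathcal C_0$ and $\mathcal C_1$ therefore defines a morphism $\mathbb P^1\to\mathcal A_n^*$ passing through both $\Jac(\mathcal C)$ and $0$.
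\end{proof}

The next proof combines Theorem \ref{thm:independence} with a variant of Zarhin's quaternion trick.

\begin{proposition}\label{prop:isogeny}
The element $\langle A\rangle$ depends only on the isogeny class of $A$, regarded as an abelian variety without polarization.
\end{proposition}

\begin{proof}
Suppose that $A$ and $A'$ are isogenous, of dimension $k$. We may regard their principal polarizations as two polarizations $\psi$ and $\psi'$ of the same rational Hodge structure $V=H_1(A,\Q)$. Then
\[
\psi'(u,v)=\psi(\alpha u,v)
\]
for an $\alpha\in\mathrm{End}(A)_\Q$ which is self-adjoint for $\psi$ and has positive eigenvalues. The algebra $\Q[\alpha]$ is a product of totally real fields, in which $\alpha$ is totally positive. By Siegel's theorem \cite{Siegel} we may write $\alpha=a^2+b^2+c^2+d^2$ in $\Q[\alpha]$.

The matrix $M\in M_4(\Q[\alpha])$ of multiplication by the quaternion $a+bi+cj+d\,ij$ satisfies ${}^tMM=\alpha\cdot1_4$, and its entries are self-adjoint for $\psi$. It therefore defines an isomorphism of polarized rational Hodge structures
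\[
(V,\psi')^{\oplus4}\cong(V,\psi)^{\oplus4}.
\]
Hence the period matrices of $A^4$ and $(A')^4$ lie in one $\Sp_{8k}(\Q)$-orbit. Viewed as points of the boundary of $\mathcal A_{4k+1}^*$, they lie in one Hecke orbit, and are rationally equivalent by Theorem \ref{thm:independence}. Thus $\langle A\rangle^4=\langle A'\rangle^4$, and Lemma \ref{lem:roots} applies.
\end{proof}

\subsection{Cancellation of the auxiliary factor}

\begin{proof}[Proof of Theorem \ref{big:stable}]
We first show that $\langle A\rangle=1$. If $A^r\times J$ is isogenous to $J'$, with $J$ and $J'$ products of Jacobians, then Proposition \ref{prop:isogeny} gives
\[
\langle A\rangle^r\cdot\langle J\rangle=\langle J'\rangle .
\]
By Lemma \ref{lem:jacobian} this says $\langle A\rangle^r=1$, and so $\langle A\rangle=1$ by Lemma \ref{lem:roots}.

Next consider abelian varieties of dimension at most $6$. By \cite{ADFIO}, every point of a dense open subset of $\mathcal A_6$ is a Prym--Tyurin variety attached to a cover of $\mathbb P^1$ whose monodromy group is the Weyl group $W$ of $E_6$. Up to isogeny, this variety is
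\[
\mathrm{Hom}_W\big(E_6,\Jac(\mathcal C)\big),
\]
where $\mathcal C$ is the Galois closure of the cover, and $E_6$ denotes the root lattice. By Artin's induction theorem, a positive multiple of the rational representation $E_6\otimes\Q$ is a difference of permutation representations. As $\mathrm{Hom}_W(\Z[W/W'],\Jac(\mathcal C))$ is isogenous to $\Jac(\mathcal C/W')$ for every subgroup $W'\subset W$, the Prym--Tyurin variety is a virtual Jacobian.

Hence $\langle A\rangle=1$ on a dense open subset of $\mathcal A_6^*$. As recalled at the start of \S\ref{ss:constant}, every point of $\mathcal A_6^*$ is equal in $\CH_0(\mathcal A_6^*)$ to a zero-cycle of degree one supported on that open subset. Thus $\langle A\rangle=1$ for all $A\in\mathcal A_6^*$.

In either case there is an $n_0>\dim A$ such that $[A]=[0]$ in $\CH_0(\mathcal A_n^*)$ for all $n\ge n_0$. Let $\Gamma\subset\Sp_{2n}(\Z)$ be a congruence subgroup. The difference between a point of $X_\Gamma^*$ above $A$ and a zero-dimensional cusp lies in $B_0(\Gamma)$, and its image in $B_0(\Sp_{2n}(\Z))$ is $[A]-[0]=0$. It vanishes by Theorem \ref{big:main}(2).
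\end{proof}

\end{document}
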